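\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Sharp bounds for covering edge-coloured complete graphs\\ by paths that avoid a colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\baselineskip}{15pt}
\maketitle

\begin{abstract}
Erd\H{o}s and Gy\'arf\'as conjectured that $\sqrt n$ monochromatic paths of one colour suffice to cover any $2$-edge-coloured $K_n$. This was proved by Pokrovskiy, Versteegen and Williams for large $n$ and by Chen and Chen for all $n$. We prove an exact generalisation to any number of colours and to partial covers. For all $a_1,\dots,a_r\ge1$ and $d_1,\dots,d_r\ge 0$, we find the least $n$ for which $K_n$ has an $r$-edge-colouring such that, for each $i$, any $a_i$ paths avoiding colour $i$ miss more than $d_i$ vertices. We also describe all such colourings of least order. In particular, every $r$-edge-coloured $K_n$ is covered by $n^{1/r}$ paths that all avoid one colour. If every vertex meets at least $\delta$ edges outside each colour class, then $(n/(\delta+1))^{1/r}+2$ paths suffice, which is sharp up to an additive constant.
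\end{abstract}

\section{Introduction}

Gerencs\'er and Gy\'arf\'as \cite{GG} showed in 1967 that a $2$-edge-coloured $K_n$ always has a monochromatic path on at least $\lfloor 2n/3\rfloor+1$ vertices. Erd\H{o}s and Gy\'arf\'as \cite{EG} later considered several paths at once. Here and throughout, different paths may share vertices.

\begin{theorem}\label{thm:EG}
For every $\ell\ge1$, each $2$-edge-coloured $K_n$ has $\ell$ monochromatic paths of a common colour which together contain at least $\frac{\ell+1}{\ell+2}\,n$ vertices.
\end{theorem}

It follows that about $2\sqrt n$ paths of one colour cover all the vertices, and they conjectured that $\sqrt n$ is the truth. Pokrovskiy, Versteegen and Williams \cite{PVW} proved the conjecture for $n>20^{40}$, and Chen and Chen \cite{CC} removed the restriction on $n$.

\begin{theorem}\label{thm:PVW}
For every $n$, each $2$-edge-coloured $K_n$ can be covered by at most $\sqrt n$ monochromatic paths of a common colour.
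\end{theorem}

We prove an exact result that contains both theorems and applies to any number of colours. A path \emph{avoids} colour $i$ if none of its edges has colour $i$. With two colours, avoiding one colour is the same as being monochromatic in the other. Fix integers $r\ge2$, $a_1,\dots,a_r\ge1$ and $d_1,\dots,d_r\ge0$. We call an edge-colouring of $K_n$ with colours $1,\dots,r$ \emph{good} if, for some $i$, there are at most $a_i$ paths avoiding colour $i$ that cover all but at most $d_i$ vertices. Otherwise we call it \emph{bad}.

Bad colourings can be built in layers. Let $N_0=1$ and $N_i=(a_i+1)N_{i-1}+d_i$, so that
\begin{equation}\label{eq:N}
N_r=\prod_{i=1}^r(a_i+1)+\sum_{i=1}^r d_i\prod_{j=i+1}^r(a_j+1).
\end{equation}
For $n\ge N_r$, split $V(K_n)$ into sets $V_1,\dots,V_r$ with $|V_i|=a_iN_{i-1}+d_i$ for $i<r$. Then $|V_r|\ge a_rN_{r-1}+d_r+1$. In the \emph{layered colouring}, the colour of an edge is the least $i$ such that the edge meets $V_i$. To see that it is bad, fix $z\in V_r$ and a colour $i$. The set $U=V_1\cup\dots\cup V_{i-1}$ has $N_{i-1}-1$ vertices, and every edge outside $U$ that meets $V_i$ has colour $i$. So a path avoiding colour $i$ passes through $U$ between any two vertices of $V_i\cup\{z\}$, and hence contains at most $N_{i-1}$ of them. As $|V_i\cup\{z\}|\ge a_iN_{i-1}+d_i+1$, any $a_i$ such paths miss more than $d_i$ vertices.

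Our main theorem says that, with the layers in the right order, this construction is optimal and essentially unique.

\begin{theorem}\label{thm:main}
Let $r\ge2$, $a_1,\dots,a_r\ge1$ and $d_1,\dots,d_r\ge0$ be integers, numbered so that $d_1/a_1\le\dots\le d_r/a_r$, and let $N=N_r$ be given by \eqref{eq:N}.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every $r$-edge-colouring of $K_n$ is good if and only if $n<N$.
\item An $r$-edge-colouring of $K_N$ is bad if and only if, for some numbering of the colours with $d_1/a_1\le\dots\le d_r/a_r$, it is a layered colouring, except that when $a_1=1$ the edges inside $V_1$ may have arbitrary colours.
\end{enumerate}
\end{theorem}

Two special cases are worth stating separately.

\begin{corollary}\label{cor:main}
Let $r\ge 2$ and $n\ge1$, and consider any $r$-edge-colouring of $K_n$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $c_i$ is the least number of paths avoiding colour $i$ that cover all vertices, then
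\[
c_1c_2\cdots c_r\le n.
\]
In particular, $\min_i c_i\le\lfloor n^{1/r}\rfloor$, and this is attained for every $n$. If $n$ is an $r$th power, the colouring attaining it is unique up to isomorphism and renaming the colours.
\item For every $\ell\ge1$, there are at most $\ell$ paths, all avoiding the same colour, that cover at least
\[
\min\left\{n,\ n+\ell-\left\lceil\frac{\ell n}{(\ell+1)^r-1}\right\rceil\right\}
\]
vertices. This is best possible for all $n$, $\ell$ and $r$.
\end{enumerate}
\end{corollary}

For $r=2$, the bound in (b) is $\min\{n,\lfloor\frac{\ell+1}{\ell+2}n\rfloor+\ell\}$. This is the exact form of Theorem~\ref{thm:EG}, and taking $\ell=\lfloor\sqrt n\rfloor$ gives Theorem~\ref{thm:PVW}.

The layered colouring has a vertex whose edges all have the same colour. Our second theorem shows that every colouring needing close to $n^{1/r}$ paths has such a vertex, and measures how much is gained when all vertices are far from being of this kind.

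\begin{theorem}\label{thm:degree}
Let $r\ge2$ and $\delta\ge0$ be integers. Suppose that $K_n$ is $r$-edge-coloured so that, for each colour $i$, every vertex meets at least $\delta$ edges whose colour is not $i$. Then the vertices can be covered by at most
\[
\left(\frac{n}{\delta+1}\right)^{1/r}+2
\]
paths, all avoiding the same colour. For every $n\ge2^r(\delta+1)$, some such colouring requires at least $\lfloor(n/(\delta+1))^{1/r}\rfloor$ paths.
\end{theorem}

Thus, for two colours, the bound $\sqrt n$ drops to $\sqrt{n/2}+2$ as soon as every vertex sees both colours. For $\delta\ge1$ we do not determine the exact value within the additive gap of $2$.

Some special cases and relatives of Theorem~\ref{thm:main} are known. The case $a_1=\dots=a_r=1$ of part (i) is equivalent to the determination of the $(r-1)$-chromatic Ramsey numbers of paths by Buci\'c and Khamseh \cite{BK}, whose lower bound also uses a layered colouring. For $r=2$ this case is the path Ramsey theorem of \cite{GG}, and its critical colourings were classified by Hook \cite{Hook}. Eugster and Mousset \cite{EM} showed that, for fixed $r$, the number of \emph{monochromatic} paths with at most $r-1$ colours in total needed for a cover is $\Theta(n^{1/r})$ in the worst case. This gives the upper bound on $\min_i c_i$ in Corollary~\ref{cor:main}(a) up to a factor depending on $r$. For $r\ge3$ our paths need not be monochromatic, so the two problems are different. Liu, Teodomiro and Yang \cite{LTY} proved an analogue of Theorem~\ref{thm:PVW} with $\lceil\sqrt n\rceil$ cycles.

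The proofs in \cite{PVW,CC} combine induction with an analysis of a longest monochromatic path. We proceed differently and use neither result. The closure operation of Bondy and Chv\'atal \cite{BC} lets us replace an arbitrary colouring by one in which the vertices are ordered and the colour of an edge depends only on its earlier endpoint. For such a colouring we build the paths greedily, and a potential function bounds from below the time needed for the greedy procedure to fail in every colour.

\section{Preliminaries}\label{sec:prelim}

A single vertex counts as a path, and we write $[r]=\{1,\dots,r\}$. Given an $r$-edge-colouring of $K_n$, let $H_i$ be the spanning subgraph formed by the edges whose colour is not $i$. No edge is missing from two of these graphs, so
\begin{equation}\label{eq:deg}
\deg_{H_i}(v)+\deg_{H_j}(v)\ge n-1\qquad\text{for every vertex $v$ and all $i\ne j$.}
\end{equation}

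Our first lemma is the closure argument of Bondy and Chv\'atal \cite{BC}. We include the proof because we need to keep track of vertex sets, and not only of lengths.

\begin{lemma}\label{lem:closure}
Let $H$ be a graph on $n$ vertices, and let $H^+$ be obtained from $H$ by adding any set of pairs $uv$ with $\deg_H(u)+\deg_H(v)\ge n-1$. Then for every path $P$ in $H^+$, some path in $H$ contains all the vertices of $P$.
\end{lemma}

\begin{proof}
Adding edges does not decrease degrees, so it is enough to treat one new edge $uv$ and a path $P$ that uses it. Let $k=|V(P)|$. If $u$ and $v$ have a common neighbour outside $P$, we insert it between them. Otherwise they send at most $n-k$ edges out of $V(P)$, so their degrees in $H[V(P)]$ sum to at least $k-1$.

Form a graph $G$ from $H[V(P)]$ by adding a new vertex adjacent to all others. The new vertex closes $P$ into a Hamilton cycle of $G+uv$, so $G$ has a Hamilton path $x_1\dots x_{k+1}$ with $x_1=u$ and $x_{k+1}=v$. Since $\deg_G(u)+\deg_G(v)\ge k+1$, there is $h\in[k]$ such that both $ux_{h+1}$ and $vx_h$ are edges of $G$. Then $x_1\dots x_hx_{k+1}x_k\dots x_{h+1}x_1$ is a Hamilton cycle of $G$. Deleting the new vertex leaves a path in $H$ with vertex set $V(P)$.
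\end{proof}

A \emph{labelled order} of an $n$-element set is an ordering $v_1,\dots,v_n$ of it, together with a label from $[r]$ for each of $v_1,\dots,v_{n-1}$. The last vertex has no label. Given a labelled order, let $L_i$ be the graph in which every vertex with a label other than $i$ is joined to all later vertices, and which has no other edges.

The next lemma is the key reduction. The first vertex of its ordering has maximum degree in a single colour, and such a vertex also drives the induction in \cite{BK}.

\begin{lemma}\label{lem:order}
Let $H_1,\dots,H_r$ be graphs on a common set of $n$ vertices that satisfy \eqref{eq:deg}. Then there is a labelled order such that, for every $i$ and every path $P$ in $H_i^+:=H_i\cup L_i$, some path in $H_i$ contains all the vertices of $P$.
\end{lemma}

\begin{proof}
Let $\mu(v)=\min_j\deg_{H_j}(v)$. Order the vertices so that $\mu$ is non-decreasing, and label each vertex $v$ but the last with an index $j$ for which $\deg_{H_j}(v)=\mu(v)$. Suppose that $u$ precedes $v$ and that the label of $u$ is not $i$. By \eqref{eq:deg},
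\[
\deg_{H_i}(u)+\deg_{H_i}(v)\ge(n-1-\mu(u))+\mu(v)\ge n-1.
\]
So Lemma~\ref{lem:closure} applies to $H_i$ and $H_i^+$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:degree}. Kouider and Lonc \cite{KL} proved the following for every $k\ge2$: if each independent set of size $k$ in a graph $G$ has degree sum at least $|V(G)|$, then $V(G)$ can be covered by at most $k-1$ cycles, edges or vertices. We use a consequence for paths.

\begin{lemma}\label{lem:KL}
Let $q\ge1$ be an integer. Every graph with $n$ vertices and minimum degree at least $q-1$ can be covered by at most $\lfloor n/q\rfloor$ paths.
\end{lemma}

\begin{proof}
Add a vertex adjacent to all others. Now any $k=\lfloor n/q\rfloor+1$ vertices have degree sum at least $kq\ge n+1$. Apply the theorem of Kouider and Lonc, and delete the new vertex from the members of the resulting cover. What remains of each member is empty or has a spanning path.
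\end{proof}

We shall need a version of Lemma~\ref{lem:KL} that covers only a given set of vertices. For this we use an operation of Kelmans \cite{Kel}. The \emph{compression from $v$ to $u$} replaces the edge $xv$ by $xu$ for every vertex $x\notin\{u,v\}$ that is adjacent to $v$ but not to $u$. Its effect on long paths is known (see for example \cite{ALNS}), and we prove the form that we require.

\begin{lemma}\label{lem:compress}
Let $uv$ be an edge of $G$, and let $G'$ be obtained by the compression from $v$ to $u$. For every path $P'$ in $G'$, there is a path $P$ in $G$ such that $P-\{u,v\}$ and $P'-\{u,v\}$ are the same graph.
\end{lemma}

\begin{proof}
Among vertices outside $\{u,v\}$, a neighbour of $u$ in $G'$ is adjacent in $G$ to at least one of $u$ and $v$, while a neighbour of $v$ in $G'$ is adjacent in $G$ to both. If $u\notin V(P')$, take $P=P'$. If $P'$ contains $u$ but not $v$, replace $u$ by a suitable one of $u$, $v$, $uv$ and $vu$.

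Otherwise write $P'=AuBvC$, where the paths $A,B,C$ may be empty. Let $\{x,x'\}=\{u,v\}$, with $x$ adjacent in $G$ to the last vertex of $A$ if $A$ is non-empty. The last vertex of $B$ and the first vertex of $C$, when they exist, are adjacent in $G$ to both $x$ and $x'$. If $B$ is empty or its first vertex is adjacent to $x$, take $P=AxBx'C$. If not, the first vertex of $B$ is adjacent to $x'$, and we take the same sequence with $B$ reversed.
\end{proof}

\begin{lemma}\label{lem:local}
Let $q\ge1$ be an integer, and let $H$ be a graph whose vertex set is partitioned into $Y$ and $W$. Suppose that every vertex of $Y$ has degree at least $q-1$, and that there is a set $K\subseteq W$ of at least $2q-1$ vertices, each adjacent to all other vertices of $W$. Then $Y$ can be covered by at most $\lfloor|Y|/q\rfloor+1$ paths of $H$.
\end{lemma}

\begin{proof}
Obtain $G$ from $H$ by making $W$ a clique, and enumerate $W$ as $w_1,w_2,\dots$. As long as some vertex of $Y$ is adjacent to $w_t$ but not to $w_s$ for some $s<t$, apply the compression from $w_t$ to $w_s$. Only edges between $Y$ and $W$ move, and each moves to a vertex of smaller index. So the process ends, in a graph $G'$ in which $W$ is still a clique, the degrees of the vertices of $Y$ are unchanged, and the neighbours in $W$ of each vertex of $Y$ form an initial segment of $W$.

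Let $Z=\{w_1,\dots,w_q\}$. Then $G'[Y\cup Z]$ has minimum degree at least $q-1$, so by Lemma~\ref{lem:KL} it is covered by at most $\lfloor|Y|/q\rfloor+1$ paths. Let $P'$ be one of them that meets $Y$. It suffices to find a path in $H$ containing $V(P')\cap Y$.

Undoing the compressions one at a time with Lemma~\ref{lem:compress}, we obtain a path $P$ in $G$ with $P-W=P'-W$. We may assume that both ends of $P$ lie in $Y$. Since $P'-W=P'-Z$ has at most $q+1$ components, $P$ has at most $q$ maximal subpaths inside $W$. As $W$ is a clique in $G$, we may shorten each of these to at most two vertices.

Suppose that $P$ now has $f\ge1$ edges that are not in $H$. Each is one of these subpaths and has both ends in $W\setminus K$. Hence $P$ contains at most $2(q-f)$ vertices of $K$, which leaves at least $2f-1\ge f$ vertices of $K$ unused. Subdividing the $f$ edges with distinct unused vertices of $K$ gives a path in $H$.
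\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:order}, it is enough to find our paths in the graphs $L_i$. We do so in one pass through the labelled order, recording two numbers for each colour.

A \emph{state} $S$ consists of a pair of integers $(p_i,y_i)$ for each $i\in[r]$, where either $1\le p_i\le y_i$ or $p_i=y_i=0$. In the first case we say that colour $i$ is \emph{alive} and call $y_i/p_i$ its \emph{ratio}. In the second case it is \emph{dead}. \emph{Reading} the label $j$ turns $S$ into the state $S'$ given by
\begin{equation}\label{eq:step}
\begin{aligned}
y_i'&=y_i+p_i, & p_i'&=p_i\qquad\text{for }i\ne j,\\
y_j'&=\max\{y_j-1,0\},\quad & p_j'&=\min\{p_j,y_j'\}.
\end{aligned}
\end{equation}
Each pair evolves independently of the others, and a dead colour stays dead. Informally, $p_i$ counts the paths in $L_i$ that can still be extended, and $y_i$ is the number of further vertices with label $i$ that we can deal with at present.

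\begin{lemma}\label{lem:greedy}
Let $v_1,\dots,v_n$ be a labelled order, let $i\in[r]$, and let $a\ge1$ and $d\ge0$ be integers. Start with $(p_i,y_i)=(a,a+d)$ and read the labels of $v_1,\dots,v_{n-1}$ in turn. If colour $i$ is alive at the end, then $L_i$ contains $a$ paths that cover all but at most $d$ vertices.
\end{lemma}

\begin{proof}
We choose the vertex sets of the $a$ paths simultaneously. Initially every path is empty and \emph{open}, and we hold $d$ \emph{blank tokens}. For $v=v_1,\dots,v_{n-1}$ in turn, we do the following.
\begin{enumerate}[label=(\arabic*)]
\item If the label of $v$ is not $i$, then for each open path $P$ we add $v$ to $P$ and gain a token marked $(v,P)$.
\item If the label of $v$ is $i$ and we hold a token, then we spend one token. If it is blank, $v$ is left uncovered. If it is marked $(u,P)$, we add $v$ to $P$ as the \emph{partner} of $u$.
\item If the label of $v$ is $i$ and we hold no token, then we add $v$ to one open path as its \emph{final vertex}, and close that path.
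\end{enumerate}
Comparing with \eqref{eq:step}, we see by induction that $p_i$ is the number of open paths and $y_i-p_i$ is the number of tokens held. Since $i$ stays alive, there is always an open path. At the end, we add $v_n$ to every open path as its final vertex. At most $d$ vertices have been left uncovered.

It remains to arrange each of the $a$ sets as a path. Fix one of them. Let $u_1,\dots,u_k$ be the vertices added to it by rule (1), in order, let $b_h$ be the partner of $u_h$ in this set if there is one, and let $z$ be its final vertex. Consider the sequence
\[
b_1u_1b_2u_2\dots b_ku_kz,
\]
omitting those $b_h$ that do not exist. In $L_i$, each $u_h$ is adjacent to all later vertices of the labelled order. These include $b_h$, $b_{h+1}$, $u_{h+1}$ and $z$, whenever they exist, so the sequence is a path.
\end{proof}

We next bound how quickly all colours can die. Given a state $S$ and an ordering $\pi$ of its alive colours, let
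\[
\omega_i=\prod_{k\text{ after }i}(p_k+1)\qquad\text{and}\qquad F_\pi(S)=\sum_i y_i\omega_i.
\]
Let $\Phi(S)$ be the minimum of $F_\pi(S)$ over all $\pi$, so that $\Phi(S)=0$ if all colours are dead. We call $\pi$ \emph{optimal} if it attains the minimum. Telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{i\text{ after }j}p_i\omega_i=\omega_j-1\qquad\text{and}\qquad\sum_ip_i\omega_i=\prod_i(p_i+1)-1.
\end{equation}
If $k$ comes immediately after $i$, then exchanging them changes $F_\pi(S)$ by $\omega_k(y_kp_i-y_ip_k)$. Therefore, as in Smith's rule for scheduling \cite{Smith},
\begin{equation}\label{eq:optimal}
\text{$\pi$ is optimal if and only if the ratios are non-decreasing along $\pi$.}
\end{equation}

\begin{lemma}\label{lem:potential}
If reading the label $j$ turns $S$ into $S'$, then $\Phi(S')\ge\Phi(S)-1$. If equality holds, then $j$ is alive in $S$ and has the smallest ratio among the alive colours of $S$.
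\end{lemma}

\begin{proof}
If $j$ is dead in $S$, then no $p_i$ changes and no $y_i$ decreases, so $\Phi(S')\ge\Phi(S)$. Assume that $j$ is alive in $S$, so that $y_j'=y_j-1$.

We choose an ordering $\pi$ of the colours alive in $S$. If $p_j'=p_j$, let $\pi$ be any optimal ordering for $S'$. Otherwise $y_j'=p_j'=p_j-1$, so in $S'$ the colour $j$ is either dead or has ratio $1$, the smallest possible. In this case let $\pi$ start with $j$ and continue with the other colours in non-decreasing order of their ratios in $S'$.

In both cases the weights $\omega_i$ of $\pi$ are the same for $S$ and $S'$, because no weight involves the first colour of $\pi$. By \eqref{eq:optimal}, we also have $\Phi(S')=\sum_iy_i'\omega_i$. Now \eqref{eq:step} and \eqref{eq:telescope} give
\[
\Phi(S')=F_\pi(S)-\omega_j+\sum_{i\ne j}p_i\omega_i=F_\pi(S)-1+\sum_{i\text{ before }j}p_i\omega_i\ge\Phi(S)-1.
\]
If equality holds, then $\pi$ is optimal for $S$ and starts with $j$. By \eqref{eq:optimal}, $j$ has the smallest ratio in $S$.
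\end{proof}

The main theorem follows by combining these two lemmas and examining the case of equality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_0$ be the state with $(p_i,y_i)=(a_i,a_i+d_i)$ for all $i$. The ratio of colour $i$ is $1+d_i/a_i$, so \eqref{eq:optimal}, \eqref{eq:telescope} and \eqref{eq:N} give
\[
\Phi(S_0)=\sum_{i=1}^r(a_i+d_i)\prod_{j=i+1}^r(a_j+1)=N-1.
\]
In particular, $N$ is the same for all numberings with $d_1/a_1\le\dots\le d_r/a_r$.

Consider a bad colouring of $K_n$, and take the labelled order given by Lemma~\ref{lem:order}. For every $i$, any $a_i$ paths in $H_i^+$ miss more than $d_i$ vertices. By Lemma~\ref{lem:greedy}, reading the $n-1$ labels therefore takes $S_0$ to the state in which all colours are dead. Lemma~\ref{lem:potential} gives $n-1\ge\Phi(S_0)=N-1$. Since the layered colouring is bad for every $n\ge N$, this proves (i).

Now suppose that $n=N$. Then every label decreases $\Phi$ by exactly $1$, so each label read is an alive colour of smallest ratio. Reading $j$ does not increase the ratio of $j$, and it increases every other ratio by $1$. Hence, after $j$ has been read, it is the unique colour of smallest ratio for as long as it is alive. The vertices $v_1,\dots,v_{n-1}$ thus split into $r$ consecutive blocks, one for each label, and each block ends when its colour dies.

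If a block starts after $M$ labels have been read, then each colour $i$ that is still alive has $(p_i,y_i)=(a_i,a_i(M+1)+d_i)$, and so has ratio $M+1+d_i/a_i$. It follows that the blocks appear in non-decreasing order of $d_i/a_i$. Renumber the colours so that the blocks are $B_1,\dots,B_r$ in this order. The size of $B_i$ is the value of $y_i$ when $B_i$ starts, so by induction
\[
|B_1\cup\dots\cup B_{i-1}|=N_{i-1}-1\qquad\text{and}\qquad|B_i|=a_iN_{i-1}+d_i.
\]
Put $V_i=B_i$ for $i<r$ and $V_r=B_r\cup\{v_n\}$. We must show that every edge $e$ whose earlier endpoint lies in $B_i$ has colour $i$, unless $i=1$, $a_1=1$ and $e\subseteq B_1$.

Suppose that $e$ is a counterexample, so that $e\in E(H_i)$. Let $U$ be the set of vertices before $B_i$, and let $R$ be the non-empty set of vertices after $B_i$. In $H_i^+$, every vertex of $U$ is adjacent to all other vertices, and $R$ is a clique. Using $e$, we can therefore partition $B_i\cup R$ into $|B_i|=a_iN_{i-1}+d_i$ paths of $H_i^+$. If $e$ meets $R$, all but one of these paths are single vertices. If $e\subseteq B_i$, all but at most two are single vertices, and $a_iN_{i-1}\ge2$ because we are not in the exceptional case.

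In either case we may discard $d_i$ single vertices. Divide the remaining paths into $a_i$ groups of $N_{i-1}$, and join the paths in each group into one path using the $N_{i-1}-1$ vertices of $U$. This gives $a_i$ paths in $H_i^+$ that miss only $d_i$ vertices, a contradiction.

For the converse in (ii), we have already seen that layered colourings are bad. Suppose that $a_1=1$, and recolour the edges inside $V_1$ arbitrarily. For $i\ge2$, the argument from the introduction is unaffected, since $V_1\subseteq U$ there. A path avoiding colour $1$ lies inside $V_1$ or inside its complement. These sets have sizes $d_1+1$ and $N-d_1-1\ge2N_1-d_1-1>d_1+1$, so the path misses more than $d_1$ vertices. Hence the colouring is still bad.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), let $J=\{i:c_i\ge2\}$. If $|J|\le1$, the product is at most $n$ because each $c_i\le n$. Otherwise, recolour all edges whose colours lie outside $J$ with one fixed colour from $J$. This does not decrease $c_i$ for any $i\in J$. The new colouring is bad for the parameters $a_i=c_i-1$ and $d_i=0$, where $i\in J$. So Theorem~\ref{thm:main}(i) gives $n\ge\prod_{i\in J}c_i$.

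Let $k=\lfloor n^{1/r}\rfloor$. The remaining claims in (a) are trivial if $k=1$. If $k\ge2$, they follow from Theorem~\ref{thm:main} with all $a_i=k-1$ and all $d_i=0$, for which $N=k^r$. The exception in (ii) has no effect here, since $a_1=1$ implies $|V_1|=1$.

For (b), take all $a_i=\ell$ and all $d_i=d$, and put $Q=(\ell+1)^r-1$. Then $N-1=Q+dQ/\ell$, so $n<N$ if and only if $d\ge\ell n/Q-\ell$. The least such integer $d\ge0$ is $\max\{0,\lceil\ell n/Q\rceil-\ell\}$.
\end{proof}

\begin{remark*}
Our upper bounds use the colouring only through \eqref{eq:deg}. In particular, if $n<N$ and $H_1,\dots,H_r$ are any graphs on the same $n$ vertices that satisfy \eqref{eq:deg}, then some $H_i$ has $a_i$ paths covering all but at most $d_i$ vertices.
\end{remark*}

\section{Proof of Theorem~\ref{thm:degree}}

The greedy procedure is wasteful only near the start of the labelled order, where few tokens are available. We cover the troublesome vertices there with Lemma~\ref{lem:local}, and run the procedure from a later point.

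\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $q=\delta+1$, so that every $H_i$ has minimum degree at least $q-1$. Let $\ell+1$ be the least number of paths that cover all vertices and avoid a common colour. Since $n\ge q$, the claimed upper bound is at least $3$, and we may assume that $\ell\ge3$. Take the labelled order given by Lemma~\ref{lem:order}. No $H_i^+$ can be covered by $\ell$ paths. For $0\le t\le n-1$, let $u_i(t)$ be the number of vertices among $v_1,\dots,v_t$ whose label is not $i$.

We first claim that $u_i(n-1)\ge2q-1$ for every $i$. If this fails for $i$, choose $j\ne i$, let $Y$ be the set of vertices with label $j$, and let $W$ be its complement. Then $|Y|\le2q-2$, and $W$ is a clique in $H_j^+$. If $|W|\ge2q-1$, then Lemma~\ref{lem:local} with $K=W$ covers $Y$ by at most two paths of $H_j^+$, and a third path covers $W$. Otherwise $n<4q$, and Lemma~\ref{lem:KL} covers $H_j$ by at most three paths. Both outcomes contradict $\ell\ge3$.

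Let $T$ be the least $t$ such that $u_i(t)\ge2q-1$ for all $i$, and write $u_i=u_i(T)$. By minimality, some $u_i$ equals $2q-1$, say $u_1$. Let $X_i$ be the set of vertices with label $i$ among $v_1,\dots,v_T$, and put $m=|X_1|$. Then $T=m+2q-1$, and for $i\ge2$ we have $|X_i|\le2q-1$ and $u_i\ge m$.

In $H_i^+$, each of the $u_i$ vertices of $\{v_1,\dots,v_T\}\setminus X_i$ is adjacent to all other vertices outside $X_i$. By Lemma~\ref{lem:local}, we can therefore cover $X_1$ by at most $\lfloor m/q\rfloor+1$ paths of $H_1^+$, and $X_i$ by at most two paths of $H_i^+$ for each $i\ge2$. Define a state $S$ by
\[
p_1=\max\{\ell-1-\lfloor m/q\rfloor,0\},\qquad p_i=\ell-2\ \text{ for }i\ge2,\qquad y_i=p_i(u_i+1)\ \text{ for all }i.
\]

Starting from $S$, read the labels of $v_{T+1},\dots,v_{n-1}$, and suppose that some colour $i$ is alive at the end. Reading $u_i$ labels other than $i$ turns the pair $(p_i,p_i)$ into $(p_i,y_i)$. So Lemma~\ref{lem:greedy} applies, with $a=p_i$ and $d=0$, to the labelled order with $X_i$ deleted. It gives $p_i$ paths of $L_i$ covering all vertices outside $X_i$. Together with the paths covering $X_i$, we have a cover of $H_i^+$ by at most $\ell$ paths, which is impossible. Hence all colours are dead at the end, and Lemma~\ref{lem:potential} gives $n-1-T\ge\Phi(S)$.

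If colour $1$ is alive in $S$, then it has the smallest ratio, namely $2q$. Every other colour has ratio at least $m+1$. Whether or not $p_1=0$, it follows from \eqref{eq:optimal} and \eqref{eq:telescope} that
\[
\Phi(S)\ge2qp_1(\ell-1)^{r-1}+(m+1)\big((\ell-1)^{r-1}-1\big).
\]
Since $T\ge m$ and $qp_1+m\ge q(\ell-1)$, we conclude that
\[
n\ge(2qp_1+m+1)(\ell-1)^{r-1}>q(\ell-1)^r.
\]
Thus $\ell+1<(n/q)^{1/r}+2$, as required.

For the lower bound, let $k=\lfloor(n/q)^{1/r}\rfloor\ge2$. Consider the parameters $a_1=\dots=a_r=k-1$, $d_1=(k-1)\delta$ and $d_2=\dots=d_r=0$. They give $N_r=((k-1)q+1)k^{r-1}\le qk^r\le n$, so $K_n$ has a layered colouring for them, in which $|V_1|=(k-1)q$. Split $V_1$ into $k-1$ sets of size $q$, and recolour the edges inside these sets with colour $2$.

Now $H_1$ is a disjoint union of $k$ cliques, each with at least $q$ vertices. So it has minimum degree at least $\delta$ and needs $k$ paths. For $i\ge2$, the graph $H_i$ contains all edges between $V_1$ and its complement, so it has minimum degree at least $q$. It also needs $k$ paths, because the argument from the introduction does not depend on the colours inside $V_1$.
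\end{proof}

\end{document}
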